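\documentclass[11pt]{article}
\usepackage{latexsym,amsfonts,amsmath,amssymb}
\def\kkk{\null\hfill $\Box$\smallskip}
\newcommand{\proof}{{\noindent\bf Proof:{\ \ }}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{On the average surface area of convex cells containing unit balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that in every normal tiling of Euclidean $3$-space by convex cells, each containing a unit ball, the average surface area of the cells exceeds $16.58$. The previous bound was $13.8564...$, and the conjectured minimum is $12\sqrt2=16.9705...$. For Voronoi tilings of unit ball packings we obtain $16.7$, which exceeds the bound $16.6508...$ given by the strong dodecahedral theorem.
\end{abstract}

\section{Introduction}

Suppose that space is divided into convex cells and that every cell holds a unit ball. {\it How small can the average surface area of the cells be?} This question is due to K.~Bezdek \cite{Be13}, whose terminology we follow. A tiling $\cal T$ of $\mathbb{E}^3$ by convex polyhedra $\mathbf{P}_1,\mathbf{P}_2,\dots$ is {\it normal} if each $\mathbf{P}_i$ contains a unit ball $\mathbf{B}_i$ and the diameters of the cells are bounded. It need not be face-to-face. With $\mathbf{C}_L=[-L/2,L/2]^3$, the (lower) {\it average surface area} of the cells is
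$$
\underline{s}({\cal T}):=\liminf_{L\to\infty}\frac{\sum_{\{i|\mathbf{B}_i\subset\mathbf{C}_L\}}{\rm sarea}(\mathbf{P}_i\cap\mathbf{C}_L)}{{\rm card}\{i|\mathbf{B}_i\subset\mathbf{C}_L\}}.
$$

Adapting a method of Kert\'esz \cite{Ke88}, Bezdek proved that $\underline{s}({\cal T})\ge 24/\sqrt3=13.8564...$. He asked whether
\begin{equation}\label{conj}
\underline{s}({\cal T})\ge12\sqrt2=16.9705...,
\end{equation}
the value for the tiling by rhombic dodecahedra, and observed that (\ref{conj}) for Voronoi tilings is a strong version of the Kepler conjecture. As far as we know, his bound has been improved only for special tilings. Hales \cite{Ha13} proved the strong dodecahedral conjecture of \cite{Be00}: each Voronoi cell of a unit ball packing has surface area at least $16.6508...$. Recently, Cesaroni and Novaga \cite{CN26} proved (\ref{conj}) for tilings by translates of a parallelohedron. Our main result concerns all normal tilings.

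\begin{theorem}\label{main}
Every normal tiling $\cal T$ of $\mathbb{E}^3$ satisfies $\underline{s}({\cal T})>16.58$.
\end{theorem}

From \cite{Be13} we keep the comparison of edge curvature with total edge length. The Besicovitch--Eggleston bound used there is replaced by two inequalities which together relate the edge length, surface area and volume of a polyhedron. We then bring in the volume estimates behind the Kepler conjecture. The difficulty is that a few large cells could hold much volume at little cost in area, and we meet it by deleting the balls of large cells at random.

For Voronoi tilings we can pass the dodecahedral bound, which no estimate for individual cells can do.

\begin{theorem}\label{voronoi}
If the normal tiling $\cal T$ is the Voronoi tiling of a packing of unit balls, then $\underline{s}({\cal T})>16.7$.
\end{theorem}

The proof follows the scheme of \cite{Ha13}, except that we add up the contributions of the three cells around a Voronoi edge before estimating them.

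Both theorems use computer-assisted inequalities of Hales \cite{Ha12}, formally verified in \cite{Fly17} and stated in Section~2. Without them our argument still gives $\underline{s}({\cal T})>16.08$ for all normal tilings. Our own numerical work consists of evaluating explicit functions at a few points. Theorem~\ref{main} closes about seven eighths of the gap between Bezdek's bound and $12\sqrt2$, but we do not settle (\ref{conj}), even for Voronoi tilings.

\section{Proof of Theorem~\ref{main}}

First, we prove two inequalities for a single convex polyhedron $\mathbf{P}$. Let $V$, $S$ and $E$ be its volume, surface area and total edge length, let $A_F$ be the area of the face $F$, and put
$$N:=S^2\Big/\sum_F A_F^2 .$$
As $A_F<S/2$ for every face, $N>2$. We use Minkowski's inequalities for mixed volumes freely (see \cite[Chapter 7]{Sc14}).

\begin{lemma}\label{iso}
$\displaystyle \frac{S^3}{9V^2}\ge4\pi\frac{N(N-1)}{(N-2)^2}$.
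\end{lemma}

\proof
Put $a_F=A_F/S$ and $q=\sum a_F^2=1/N$. For each face $F$, cut from the unit ball the cap of height $2a_F$ centered at the outer unit normal of $F$. Call the remaining convex body $\mathbf{K}$. A cap of height $t$ has volume $\pi t^2(3-t)/3$, and $\sum a_F^3\ge q^2$ by the Cauchy--Schwarz inequality. Hence
$$3\,{\rm vol}(\mathbf{K})\ge4\pi\Big(1-3q+2\sum a_F^3\Big)\ge4\pi(1-q)(1-2q).$$
Minkowski's first inequality gives $S(1-2q)=\sum A_F(1-2a_F)\ge3V^{2/3}{\rm vol}(\mathbf{K})^{1/3}$. Cubing this proves the lemma. \kkk

The next proof combines the isoperimetric inequality for polygons with Euler's formula, in the manner of L.~Fejes T\'oth \cite{FT64}. We give short edges a reduced weight, so that tiny faces do no harm.

\begin{lemma}\label{edges}
With $k=\sqrt{8\sqrt3}=3.722419...$ we have $\displaystyle \frac{2E}{\sqrt S}\ge k\sqrt N+\frac{1.068}{\sqrt N}$.
\end{lemma}

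\proof
Scale $\mathbf{P}$ so that $\sum A_F^2=S$. Then $N=S$, and a largest face $F_0$ has area at least $1$. With $\kappa=0.089$ we must show that $2E\ge kS+12\kappa$.

For an edge $e$ of length $\ell_e$ and a face $F$ of perimeter $p_F$ put
$$u_e=\min\{\kappa,\,0.36\,\ell_e\},\qquad w_F=\min\{\kappa,\,0.18\,p_F\},$$
and call $e$ {\it long} if $u_e=\kappa$. Note that $u_e\le w_F$ for $e\subset F$, and that $w_{F_0}=\kappa$. We claim that
\begin{equation}\label{face}
\Delta_F:=p_F+\sum_{e\subset F}u_e-6w_F-\frac k2(3A_F-A_F^2)\ge0 .
\end{equation}

Write $x=\sqrt{A_F}$. No edge of $F$ is longer than the others together, so $\sum_{e\subset F}u_e\ge2w_F$. Thus $\Delta_F\ge0.28p_F-5.59x^2\ge0.99x-5.59x^2$, which proves (\ref{face}) for $x\le0.17$.

Now let $x>0.17$, and let $F$ have $m$ long edges. In the plane of $F$, take a disc of radius $1.36$. For each long edge, cut the disc by the half-plane with the same outer normal whose boundary is at distance $1$ from the center. Call the remaining set $\mathbf{W}$. The planar Minkowski inequality for $F$ and $\mathbf{W}$ gives
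$$p_F+\sum_{e\subset F}u_e\ge m\kappa+2x\sqrt{{\rm area}(\mathbf{W})}.$$
Removing $m$ segments from the concentric disc of radius $\sec\theta\le1.36$ shows that
$${\rm area}(\mathbf{W})\ge\pi\sec^2\theta-m(\theta\sec^2\theta-\tan\theta).$$
For $m\ge5$ we take $\theta=\pi/m$ and get $m\tan(\pi/m)$. For $m\le4$ we take $\sec\theta=1.36$ and get at least $5.8106-0.4557m$. Let $k_m$ be twice the square root of this bound. Then
$$k_0>4.82,\qquad k_1>4.62,\qquad k_m\ge k+0.13(6-m)\quad(m\le4),$$
$$k_5\ge k+0.0895,\qquad k_m\ge k-0.06\min\{m-6,3\}\quad(m\ge6).$$
As $w_F\le\kappa$, we have
\begin{equation}\label{face2}
\Delta_F\ge(k_m-k)x+(m-6)\kappa+s(x),\qquad s(x):=\frac k2x(1-x)^2(2+x).
\end{equation}
There are four possibilities.

{\it (a)} $m\ge6$. With $j=\min\{m-6,3\}$ we get $\Delta_F\ge j(\kappa-0.06x)+s(x)$. The first term is nonnegative for $x\le1.48$, and $s(x)\ge0.18x$ for $x\ge1.48$.

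{\it (b)} $m\le5$ and $x\le0.8$. Here $\Delta_F\ge s(x)-6\kappa(1-x)$. The function $s(x)/(1-x)$ is concave and exceeds $0.56>6\kappa$ at $0.17$ and at $0.8$.

{\it (c)} $m\le4$ and $x\ge0.8$. Here $\Delta_F\ge(6-m)(0.13x-\kappa)>0$.

{\it (d)} $m=5$ and $x\ge0.8$. Here $\Delta_F\ge0.0005-0.0895(1-x)+4.1(1-x)^2>0$.

This proves (\ref{face}). Let $m_0$ be the number of long edges of $F_0$. Since $A_{F_0}\ge1$, (\ref{face2}) also gives $\Delta_{F_0}\ge6\kappa$ if $m_0=0$, and $\Delta_{F_0}\ge2\kappa$ if $m_0=1$.

For $0<t<\kappa$, the faces with $w_F>t$ and the edges with $u_e>t$ form a subgraph of the dual graph of $\mathbf{P}$. It is simple and planar, with $n_t\ge m_0+1$ vertices and, say, $e_t$ edges. By Euler's formula $6n_t-2e_t\ge12$ if $m_0\ge2$. For $m_0=1$ and $m_0=0$ the bounds are $10$ and $6$. Integrating over $t$, we obtain in all cases
$$2E-kS=\sum_F\Delta_F+6\sum_Fw_F-2\sum_eu_e\ge12\kappa ,$$
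as required. \kkk

Put
$$r:=\frac{3V}{S},\qquad\sigma:=\frac S{r^2},\qquad\mu:=\frac E{\sqrt3\,r}=\frac E{\sqrt S}\sqrt{\frac\sigma3},\qquad v:=\frac1{N-2}.$$
If $\mathbf{P}$ contains a unit ball, then $r\ge1$. Lemmas~\ref{iso} and~\ref{edges} give, after rounding the constants down,
\begin{equation}\label{curve}
\begin{aligned}
\sigma&\ge\sigma_0(v):=4\pi(1+v)(1+2v),\\
\mu&\ge\mu_0(v):=\sqrt{1+1/v}\,(3.8092+8.7114v).
\end{aligned}
\end{equation}

Second, we recall what we need from \cite{Ha12}. Let $X$ be the set of centers of a unit ball packing, and let $U(X)$ be the union of the balls of radius $\sqrt2$ about the points of $X$. Put
$$\Lambda(h):=\max\{0,(1.26-h)/0.26\}.$$
Hales's $L_{12}$ inequality \cite[Lemma 6.95]{Ha12} states that
\begin{equation}\label{L12}
\sum_{\mathbf{w}\in X\setminus\{\mathbf{u}\}}\Lambda(|\mathbf{u}-\mathbf{w}|/2)\le12\qquad\text{for all }\mathbf{u}\in X.
\end{equation}
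It is stated for saturated packings and passes to their subsets.

Suppose that two or three points of $X$ have circumradius $\eta<\sqrt2$. Their circumcenter lies in their convex hull, since in the case of a triangle all angles exceed $45^\circ$. So its squared distance from any other point of $X$ is at least $4-\eta^2>\eta^2$. It is therefore a relative interior point of the Voronoi face or edge determined by the given points.

Intersect each Voronoi cell with the ball of radius $\sqrt2$ about its center. By the last remark, each flat face of the truncated cell splits into circular sectors and right triangles, all with a vertex at the midpoint of the two centers that define the face. Each triangle has as one leg a {\it half-edge}, running from a circumcenter to an end of a truncated Voronoi edge. Exactly three cells meet along a half-edge.

The cones from the centers over these pieces, and over the spherical parts of the truncated cells, assemble into the {\it Marchal cells} that tile $U(X)$ (see \cite{Ma11}, \cite[Section 6.3]{Ha12}, \cite{Ha13}). They are of four kinds:
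\begin{itemize}
\item cones over the spherical parts;
\item double cones over the sectors;
\item convex hulls of three centers of circumradius less than $\sqrt2$ and a point of their Voronoi edge at distance $\sqrt2$ from them;
\item tetrahedra with vertices in $X$ and circumradius less than $\sqrt2$.
\end{itemize}
An {\it edge} $\varepsilon$ of a Marchal cell $Z$ is a pair of its vertices belonging to $X$. Let $2h_\varepsilon$ be its length and ${\rm dih}(Z,\varepsilon)$ the dihedral angle along it. Let ${\rm tsol}(Z)$ be the sum of the solid angles of $Z$ at points of $X$. Define
$$\gamma(Z):={\rm vol}(Z)-\frac{2m_1}\pi{\rm tsol}(Z)+\frac{8m_2}\pi\sum_\varepsilon{\rm dih}(Z,\varepsilon)\Lambda(h_\varepsilon),$$
where $m_1=1.0120808...$ and $m_2=0.0254145...$ are the constants of \cite[Definition 6.70]{Ha12}. They satisfy $8m_1-96m_2=4\sqrt2$. An edge is {\it critical} if $1.23175...\le h_\varepsilon\le1.3254$. For saturated packings, Hales proves the following \cite[Lemma 6.92, Theorem 6.93]{Ha12}.

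{\it (H1)} If $Z$ has no critical edge, then $\gamma(Z)\ge0$.

{\it (H2)} For every critical edge $\varepsilon$ we have $\sum_Z\big(\gamma(Z)/n_Z+\beta(\varepsilon,Z)\big)\ge0$, the sum being taken over the cells with the edge $\varepsilon$. Here $n_Z$ is the number of critical edges of $Z$. The numbers $\beta(\varepsilon,Z)$ depend only on $Z$ and $\varepsilon$, vanish except for cells of the fourth kind, and add up to zero over the critical edges of $Z$.

The next lemma is implicit in Hales's proof, apart from the removal of saturation. For the related bound with balls of radius at least $2$, see \cite{BL24}.

\begin{lemma}\label{kepler}
If $X$ is finite, then
$${\rm vol}(U(X))\ge8m_1\,{\rm card}(X)-8m_2\sum_{\mathbf{u}\in X}\ \sum_{\mathbf{w}\in X\setminus\{\mathbf{u}\}}\Lambda(|\mathbf{u}-\mathbf{w}|/2).$$
\end{lemma}

\proof
Solid angles add up to $4\pi$ at each center, and dihedral angles add up to $2\pi$ around each edge. So the claim is that $\sum_Z\gamma(Z)\ge0$, and it suffices to show that (H1) and (H2) hold for $X$. For cells of the first kind, (H1) is the inequality $2\sqrt2/3>2m_1/\pi$.

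Fix an edge $\varepsilon$ and place the origin at its midpoint. The truncated Voronoi face of $\varepsilon$ lies in the unit ball. Hence the cells around $\varepsilon$ are determined by the points of $X$ of norm at most $1+\sqrt2<\sqrt6$. (The way sectors are subdivided is irrelevant, as $\gamma$ is additive on them.) It is thus enough to find a saturated packing that agrees with $X$ in the open ball of radius $\sqrt6$.

Keep the points of $X$ in this ball, and add points on its boundary sphere as long as the mutual distances can be kept at least $2$. Suppose that a point $\mathbf{w}$ with $|\mathbf{w}|<\sqrt6$ has distance at least $2$ from every point $\mathbf{q}$ of the resulting set. Then $|\mathbf{w}|^2\ge4-h_\varepsilon^2>2$, and so
$$2\,\mathbf{w}\cdot\mathbf{q}\le|\mathbf{w}|^2+|\mathbf{q}|^2-4\le2|\mathbf{w}|^2 .$$
Thus $|t\mathbf{w}-\mathbf{q}|$ increases for $t\ge1$, and $\sqrt6\,\mathbf{w}/|\mathbf{w}|$ could have been added, a contradiction. Any saturated extension of our set therefore has the required property. \kkk

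Third, we prove the inequality that will be summed over the cells. Let $\mathbf{P}$ contain a unit ball, and put $\delta=\sqrt2-1$. Let $S_t$ be the surface area of the inner parallel body of $\mathbf{P}$ at depth $t\le\delta$. The outer parallel body of that body at distance $t$ lies in $\mathbf{P}$. So Steiner's formula and Minkowski's inequality give $\sqrt{S_t}+t\sqrt{4\pi}\le\sqrt S$. Consequently, the points of $\mathbf{P}$ within distance $\delta$ of its boundary have volume
\begin{equation}\label{shell}
\int_0^\delta S_t\,dt\le T:=\delta S-\delta^2\sqrt{4\pi S}+\frac{4\pi}3\delta^3 .
\end{equation}
Assign to $\mathbf{P}$ the number
$$p:=\begin{cases}0&\text{if }1\le r\le1.34,\\ 0.35&\text{if }1.34<r\le1.51,\\ 1&\text{if }r>1.51,\end{cases}$$
and put
$$W:=(1-p)V+p\,(T+4\sqrt2)-96m_2\,p(1-p).$$

\begin{lemma}\label{cell}
Let $\lambda=0.194$ and $\nu=0.56$. If $\mathbf{P}$ contains a unit ball, then
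$$\Phi:=S+\lambda\Big(\frac E{\sqrt3}-\frac Sr\Big)-3\nu W\ge7.0766 .$$
\end{lemma}

\proof
Substituting $S=\sigma r^2$ and $3V=\sigma r^3$, we get
$$\Phi=\lambda r\mu+B\sigma+12\pi\delta^2\nu pr\sqrt{\frac\sigma{4\pi}}+288m_2\nu p(1-p)-\nu p\,(12\sqrt2+4\pi\delta^3),$$
where $B=(1-3\delta\nu p)r^2-\lambda r-\nu(1-p)r^3$. Fix $\sigma$, $\mu$ and $p$. As a function of $r\ge1$, this expression is concave for $p=0$ and $p=0.35$, and increasing for $p=1$. It therefore suffices to treat the five pairs $(p,r)$ in the table below. In each of them $B>0$.

By (\ref{curve}), $\Phi\ge\Psi(v)$, where $\Psi$ is obtained by replacing $\mu$, $\sigma$ and $\sqrt{\sigma/4\pi}$ with $\mu_0(v)$, $\sigma_0(v)$ and $1+\sqrt2\,v$. The function $\mu_0$ is convex, because
$$\frac{d^2}{dv^2}\Big(\sqrt{1+1/v}\,(a+a'v)\Big)=\frac{3a+(4a-a')v}{4v^4(1+1/v)^{3/2}} .$$
Hence $\Psi''\ge16\pi B$, and for all $v,v_0>0$ we have
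$$\Psi(v)\ge\Psi(v_0)-\frac{\Psi'(v_0)^2}{32\pi B}.$$
Direct evaluation gives the following values.
$$
\begin{array}{c|c|c|c|c|c}
p&r&v_0&B\ge&\Psi(v_0)\ge&|\Psi'(v_0)|\le\\ \hline
0&1&0.088&0.246&7.07666&0.005\\
0&1.34&0.115&0.188&7.138&0.06\\
0.35&1.34&0.095&0.222&7.093&0.14\\
0.35&1.51&0.110&0.178&7.118&0.38\\
1&1.51&0.070&0.400&7.207&0.45
\end{array}
$$
Each row yields $\Psi\ge7.0766$. \kkk

Finally, we turn to the tiling $\cal T$. Let $I$ be the set of indices of the cells contained in $\mathbf{C}_L$, and let $n={\rm card}(I)$. We attach the subscript $i$ to the quantities associated with $\mathbf{P}_i$. By normality, the numbers $S_i$, $E_i$ and the numbers of faces are bounded (see \cite[Section 2]{Be13}). Moreover, $n$ has order $L^3$, and only $O(L^2)$ cells come within a fixed distance of the boundary of $\mathbf{C}_L$. It follows that
\begin{equation}\label{avg}
\underline{s}({\cal T})=\liminf_{L\to\infty}\frac1n\sum_{i\in I}S_i .
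\end{equation}

We repeat the edge argument of \cite{Be13}. The edge curvature of a polyhedron with inner dihedral angles $\theta_e$ is $H=\sum_e\ell_e\cot(\theta_e/2)$. It satisfies $3VH\le S^2$, that is, $H\le S/r$ \cite[p.~287]{FT64}. At all but finitely many points of an edge of a cell, the $j$ cells having an edge through the point have dihedral angles that add up either to $2\pi$, with $j\ge3$, or to $\pi$, with $j\ge2$. By the convexity of the cotangent, the corresponding sum of the $\cot(\theta_e/2)$ is at least $j/\sqrt3$. Integrating along the edges, we get
\begin{equation}\label{edgesum}
\sum_{i\in I}\Big(\frac{E_i}{\sqrt3}-\frac{S_i}{r_i}\Big)\le O(L^2).
\end{equation}

Next, delete each ball $\mathbf{B}_i$, $i\in I$, independently with probability $p_i$. Let $X$ be the set of centers of the surviving balls with indices in $I$. Put $q_i=1-p_i$. By Lemma~\ref{kepler}, the inequality $2q_iq_j\le q_i^2+q_j^2$ and (\ref{L12}), the expected volume of $U(X)$ is at least
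$$\sum_{i\in I}(8m_1q_i-96m_2q_i^2)=\sum_{i\in I}\big(4\sqrt2\,q_i+96m_2\,p_iq_i\big).$$
If $\mathbf{B}_i$ is deleted, then all points of $X$ are at distance at least $1$ from $\mathbf{P}_i$. In that case $U(X)\cap\mathbf{P}_i$ lies within distance $\delta$ of the boundary of $\mathbf{P}_i$. By (\ref{shell}), the expected volume of $U(X)$ is therefore at most $\sum_{i\in I}(q_iV_i+p_iT_i)+O(L^2)$. Comparing the two estimates gives
\begin{equation}\label{volsum}
\sum_{i\in I}W_i\ge4\sqrt2\,n-O(L^2).
\end{equation}
Summing Lemma~\ref{cell} over $I$ and using (\ref{avg}), (\ref{edgesum}) and (\ref{volsum}), we conclude that
$$\underline{s}({\cal T})\ge7.0766+0.56\cdot12\sqrt2=16.5801...,$$
which proves Theorem~\ref{main}. \kkk

We note that the first row of the table says $0.194\mu+0.246\sigma\ge7.0766$. As $r\ge1$, this gives $0.44S+0.194(E/\sqrt3-S/r)\ge7.0766$. So (\ref{edgesum}) alone, without Hales's inequalities, yields $\underline{s}({\cal T})>16.08$.

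\section{Proof of Theorem~\ref{voronoi}}

Let $c=1.76$ and $b=0.0718$. For $1\le h\le\xi\le\sqrt2$ put
$$f(h,\xi):=\frac{\xi^2-h^2}2-c\Big(1-\frac h\xi\Big)+b\Lambda(h).$$

First, we collect some properties of $f$. Set
$$x(h)=(ch)^{1/3},\qquad m(h)=\frac32x(h)^2-\frac{h^2}2-c+b\Lambda(h).$$
Then $x(1)=1.207362...$ and
\begin{equation}\label{square}
f(h,\xi)=m(h)+\Big(\frac12+\frac{x(h)}\xi\Big)(\xi-x(h))^2\ge m(h)+1.35\,(\xi-x(h))^2 .
\end{equation}
Also, $f(h,\xi)$ increases in $\xi$ for $\xi\ge x(h)$. The function $m$ is concave on $[1,1.26]$ and on $[1.26,\sqrt c]$. We have $m(\sqrt c)=0$ and
$$
\begin{array}{c|ccccc}
h&1&1.04&1.22&1.242&1.26\\ \hline
m(h)>&-0.001615&0.00446&0.00339&0.00015&-0.003
\end{array}
$$
We claim that
\begin{equation}\label{pos}
f(h,\xi)\ge0\quad\text{if}\quad\xi(\xi+h)\ge2c,\quad\text{or if}\quad h\le1.242\ \text{ and }\ \xi\ge1.26 .
\end{equation}
The first part follows from $f=(\xi-h)\big(\frac{\xi+h}2-\frac c\xi\big)+b\Lambda(h)$. For the second, $m>0$ on $[1.04,1.242]$, while for $h\le1.04$ we have $x(h)<1.224$ and $1.35\cdot0.036^2>0.001615$. In particular, $f\ge0$ whenever $\xi\ge1.356$.

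Second, we prove the inequality for the three faces along a half-edge.

\begin{lemma}\label{triangle}
Let a triangle have sides $2\le2h_1\le2h_2\le2h_3$ and circumradius $\eta<\sqrt2$, and let $0<z\le\sqrt{2-\eta^2}$. Put $y_j=\sqrt{\eta^2-h_j^2}$, $\varphi_j=\arctan(z/y_j)$ and
$$M_j:=\frac1{\varphi_j}\int_0^{\varphi_j}f\Big(h_j,\sqrt{\eta^2+y_j^2\tan^2\varphi}\Big)\,d\varphi .$$
Then $\varphi_1M_1+\varphi_2M_2+\varphi_3M_3\ge0$.
\end{lemma}

\proof
The triangle is acute. Its angles $\alpha_1\le\alpha_2\le\alpha_3$ satisfy $h_j=\eta\sin\alpha_j$, so they are at least $\alpha_0:=\arcsin(1/\eta)$. Hence $\alpha_3\le\pi-2\alpha_0$, which gives
\begin{equation}\label{eta}
\eta\ge\frac2{\sqrt{4-h_3^2}},\qquad y_3\ge\frac{2-h_3^2}{\sqrt{4-h_3^2}} .
\end{equation}
Note also that $\varphi_1\le\varphi_2\le\varphi_3$, that $y_j\varphi_j\ge y_3\varphi_3$, and that $M_j\ge m(h_j)$. There are three cases.

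{\it (a)} $h_3\le1.04$. As $\alpha_3\ge60^\circ$, we have $\eta\le2h_3/\sqrt3<1.201<x(1)$. We first show that
\begin{equation}\label{var}
M_j\ge m(h_j)+0.6\,(x(1)-\eta)^2 .
\end{equation}
Let $\xi=\sqrt{\eta^2+y_j^2\tan^2\varphi}$ and $Y=\xi-\eta=y_j^2\tan^2\varphi/(\xi+\eta)$. The logarithmic derivative of $Y/\varphi^2$ is
$$2\Big(\tan\varphi+\cot\varphi-\frac1\varphi\Big)-\frac{\xi^2-h_j^2}{\xi(\xi+\eta)}\tan\varphi .$$
This is nonnegative, because $1/\varphi-\cot\varphi\le\tan(\varphi/2)\le\frac12\tan\varphi$. So $Y/t^2$ is nondecreasing in $t=\varphi/\varphi_j\in(0,1]$.

The function $g(t)=1-\frac53t^2$ changes sign once, from positive to negative. With integrals over $[0,1]$, it satisfies $\int gt^2=0$ and $\int g=\int g^2=\frac49$. Hence $\int gY\le0$. For $a=x(h_j)-\eta\ge x(1)-\eta$ it follows that $\int g(a-Y)\ge\frac49a$, and the Cauchy--Schwarz inequality gives $\int(a-Y)^2\ge\frac49a^2$. Now (\ref{var}) follows from (\ref{square}).

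Write $\eta=2/\sqrt3+\epsilon$ with $\epsilon\ge0$. We have $x(1)-2/\sqrt3=0.05266...$ and $0.6\cdot0.05266^2>0.001615$. Moreover, $m(h)\ge-0.001615+0.15(h-1)$ on $[1,1.04]$ by concavity. Thus (\ref{var}) gives
$$M_j\ge0.15(h_j-1)-0.1\epsilon .$$
By the concavity of the sine,
$$h_1+h_2+h_3\ge\eta(2\sin\alpha_0+\sin2\alpha_0)=2+2\sqrt{1-\eta^{-2}}\ge3+2\epsilon .$$
The last inequality holds at $\eta=2/\sqrt3$ and at $\eta=1.21$, and between them by concavity. So our three lower bounds for the $M_j$ have a nonnegative sum. They increase with $j$, as the $\varphi_j$ do, and Chebyshev's sum inequality settles this case.

{\it (b)} $1.04\le h_3\le1.22$. Here $M_3\ge0.00339$ and $M_1,M_2\ge-0.001615$. The sum is therefore at least $\varphi_3(0.00339-0.00323)>0$.

{\it (c)} $h_3\ge1.22$. Then $\eta>1.26$ by (\ref{eta}). By (\ref{pos}), all $M_j$ are nonnegative unless $1.242<h_3<\sqrt c$ and $\eta<1.356$, which we now assume. Then $\eta>1.275$, $\alpha_3>66.3^\circ$ and $\alpha_1>47.5^\circ$. Hence $\alpha_2<66.2^\circ$ and $\alpha_1<56.9^\circ$, so that $h_2<1.242$ and $h_1<1.15$. In particular, $M_1,M_2\ge0$. Since $y_j\varphi_j\ge y_3\varphi_3$, it suffices to show that $\sum_jM_j/y_j\ge0$.

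If $h_3\le1.26$, then $m(h_3)\ge-0.003$, and $y_3\ge0.2655$ by (\ref{eta}). If $h_3\ge1.26$, put $\tau=(\sqrt c-h_3)/(\sqrt c-1.26)$. By concavity,
$$m(h_3)\ge-0.003\tau,\qquad y_3\ge\frac{2-h_3^2}{\sqrt{4-1.26^2}}\ge0.2655\tau .$$
Either way, $M_3/y_3\ge-0.0113$.

For $h\le1.15$ and $1.275\le\xi_0\le1.3$ we have $x(h)<\xi_0$ and
$$f(h,\xi_0)-f(1,\xi_0)=(h-1)\Big(\frac c{\xi_0}-\frac{h+1}2-\frac b{0.26}\Big)\ge0 .$$
So $M_j\ge f(1,\xi_0)$ whenever $h_j\le1.15$ and $\eta\ge\xi_0$. Also, $y_j\le\sqrt{\eta^2-1}$. If $\eta\ge1.3$, then
$$\frac{M_1}{y_1}\ge\frac{f(1,1.3)}{0.916}>\frac{0.0106}{0.916}>0.0113 .$$
If $\eta\le1.3$, then $\alpha_3>72.8^\circ$ and $\alpha_1>50.2^\circ$. Hence $\alpha_2<57^\circ$ and $h_2<1.15$, and we get
$$\frac{M_1}{y_1}+\frac{M_2}{y_2}\ge\frac{2f(1,1.275)}{0.831}>\frac{0.01}{0.831}>0.0113 .$$
This completes the proof of the lemma. \kkk

Finally, truncate each Voronoi cell $\mathbf{P}_i$ at radius $\sqrt2$ as in Section~2. This does not increase its surface area. Let $F$ be a flat face of the truncated cell, at distance $h_F$ from the center. Take polar coordinates in $F$ about the foot of the perpendicular from the center. Let $\xi_F(\varphi)$ be the distance from the center of the cell to the boundary point of $F$ in direction $\varphi$. If $F$ subtends the solid angle $\omega_F$, then
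$$\int_0^{2\pi}f(h_F,\xi_F(\varphi))\,d\varphi={\rm area}(F)-c\,\omega_F+2\pi b\,\Lambda(h_F).$$
The area of the spherical part of the truncated cell is twice its solid angle, and $2>c$. So (\ref{L12}) gives
\begin{equation}\label{last}
S_i\ge4\pi c-24\pi b+\sum_F\int_0^{2\pi}f(h_F,\xi_F(\varphi))\,d\varphi .
\end{equation}

Sum (\ref{last}) over $i\in I$, and split the integrals according to the sectors and right triangles of the faces. The sectors contribute nonnegative amounts, since $f(h,\sqrt2)\ge0$ by (\ref{pos}). A half-edge of length $z$ lies in three faces, each of which belongs to two cells. If all three cells have indices in $I$, then the total contribution of the half-edge is $2\sum_j\varphi_jM_j$, formed for the triangle of the three centers. This is nonnegative by Lemma~\ref{triangle}. The remaining half-edges contribute $O(L^2)$. By (\ref{avg}),
$$\underline{s}({\cal T})\ge4\pi(c-6b)=4\pi\cdot1.3292=16.703...,$$
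which proves Theorem~\ref{voronoi}. \kkk

\end{document}
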